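\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\nn}{\mathbf n}
\newcommand{\mm}{\mathbf m}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The singular anisotropic $p$-Laplacian]{H\"older continuity of the gradient for the singular anisotropic $p$-Laplacian in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

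\begin{abstract}
We prove that bounded weak solutions to the anisotropic $p$-Laplace equation in $\R^3$, with exponents $1<p_1\le p_2\le p_3\le 2$ and a bounded right-hand side, have a H\"older continuous gradient whenever $1/p_2+1/p_3<3/2$. The smallest exponent may be arbitrarily close to one, and for equal exponents the result covers $4/3<p\le2$. We show that the set of limiting gradients at a singular point obeys a maximum principle with respect to mean convex surfaces, and we then rule out this set using barriers modelled on catenoids.
\end{abstract}

\maketitle

\section{Introduction}

The regularity theory for the anisotropic $p$-Laplacian
\[
\Delta_{(p_i)}u=\sum_{i=1}^N\partial_i\big(|\partial_iu|^{p_i-2}\partial_iu\big)
\]
cannot be modelled on the one for the usual $p$-Laplacian, even if all the exponents are equal. The usual operator loses ellipticity at a single value of the gradient. The linearisation of $\Delta_{(p_i)}$ has coefficients $(p_i-1)|\partial_iu|^{p_i-2}$, and it loses ellipticity on the coordinate hyperplanes. The $i$-th coefficient vanishes there if $p_i>2$ (the degenerate case) and is infinite if $p_i<2$ (the singular case).

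Existence of solutions is well understood in the singular case, up to and including the endpoint $p_1=1$. At this endpoint, G\'orny \cite{Gor} constructed weak solutions to the elliptic and parabolic problems by means of anisotropic Anzellotti pairings, extending \cite{MRST} and motivated by the study \cite{FVV} of the singular evolution equation. Their qualitative properties are left aside in \cite{Gor}. In fact, one of the most basic questions is open already for $p_i>1$: is the gradient of a bounded solution continuous?

Let us recall what is known. If the exponents are far apart, solutions may be unbounded \cite{Gia}. Bounded solutions are locally Lipschitz if all $p_i\ge2$ \cite{BBLV,BB2} and if all $p_i\le2$ \cite{BBL}. In the plane, continuity of the gradient was proved in \cite{BB1,Bou}; see \cite{Kat,MX} for H\"older estimates. The question for $N\ge3$ was raised in \cite[Remark 1.2]{BBL} and \cite[Section 7]{Moo2}. Very recently it was answered in the degenerate case, where all $p_i\geq 2$, by Guan, Liang, Wang and Zhou \cite{GLWZ} and by Lee, Ok and Stroffolini \cite{LOS}. Both proofs rely on the boundedness of the linearised coefficients. We know of no published result on continuity of the gradient for $N\ge3$ in which an exponent is smaller than two.

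Our goal is to prove such a result for $N=3$. We consider the equation
\begin{equation}\label{eq:main}
-\Delta_{(p_i)}u=f\qquad\text{in }\Omega\subset\R^3,
\end{equation}
and throughout the paper we assume that
\begin{equation}\label{eq:exponents}
1<p_1\le p_2\le p_3\le2,\qquad \frac1{p_2}+\frac1{p_3}<\frac32 .
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:exponents}. There exists $\alpha\in(0,1)$, depending only on the exponents, such that for $f\in L^\infty_{\rm loc}(\Omega)$ every locally bounded weak solution to \eqref{eq:main} belongs to $C^{1,\alpha}_{\rm loc}(\Omega)$.
\end{theorem}

The exponent $p_1$ may be arbitrarily close to one, and if $p_3=2$, both $p_1$ and $p_2$ are arbitrary. For equal exponents, \eqref{eq:exponents} reads $\frac43<p\le2$. Together with \cite{GLWZ,LOS}, this shows that orthotropic $p$-harmonic functions in $\R^3$ are of class $C^{1,\alpha}$ for every $p>\frac43$. We do not settle the whole question: the range $1/p_2+1/p_3\ge3/2$, the endpoint $p_1=1$, exponents on both sides of two, and dimensions $N\ge4$ are not covered.

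The idea of the proof is the following. If the gradient is not continuous, a blow-up produces a compact connected set $\Sigma$ of limiting gradients, which is the same at all scales. In three dimensions, a function of $\nabla u$ can be turned into a subsolution of the linearised equation as soon as its level sets are strictly \emph{mean convex} in the metric defined by the coefficients. By the weak Harnack inequality, such a surface cannot touch $\Sigma$ away from the coordinate planes. On the planes, the weak Harnack inequality is not available. We show instead that a point of contact on exactly one plane must be attained as a limiting gradient along the corresponding coordinate axis in physical space. Since the singular set has zero length, there are only finitely many such points. Finally, we exclude these points, and the extreme points on one of the axes, using thin mean convex necks adapted to the singular metric. The second inequality in \eqref{eq:exponents} is used only for the axis.

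The strategy of shrinking the image of the gradient by means of subsolutions goes back to De Silva and Savin \cite{DS} and to Colombo and Figalli \cite{CF}. Non-convex functions of the gradient were used in higher dimensions by Mooney \cite{Moo1}, for integrands which degenerate at finitely many points. The integration by parts in Lemma \ref{lem:degiorgi} is a known device for singular problems, used in \cite{BBL}, and the final iteration follows the intrinsic scaling in \cite{GLWZ,LOS}. The new ingredients are the count of contact points on the singular planes and the barriers which remove them.

Section \ref{sec:prelim} collects the known results we use and two auxiliary estimates. In Section \ref{sec:sigma} we perform the blow-up and study the contact points. Section \ref{sec:barriers} contains the construction of the barriers. In Section \ref{sec:elliptic} we prove Theorem \ref{thm:main}, apply it to the evolution equation, and comment on condition \eqref{eq:exponents}.

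\section{Preliminaries}\label{sec:prelim}

We write $u_i=\partial_iu$ and $u_{ik}=\partial_i\partial_ku$. We denote by $B_r$ the ball in $\R^3$ of radius $r$ centred at the origin, by $|S|$ the Frobenius norm of a matrix $S$, and by $p'$ the dual exponent to $p$.

\subsection{Weak solutions}

\begin{definition}
A function $u\in W^{1,1}_{\rm loc}(\Omega)$ with $u_i\in L^{p_i}_{\rm loc}(\Omega)$ for all $i$ is a \emph{weak solution} to \eqref{eq:main} if
\[
\sum_{i=1}^3\int_\Omega|u_i|^{p_i-2}u_i\,\partial_i\varphi\,dx=\int_\Omega f\varphi\,dx\qquad\text{for all }\varphi\in C_c^\infty(\Omega).
\]
\end{definition}

By convexity, weak solutions are the local minimisers of the associated functional. The following is a special case of \cite[Theorem L]{BBL}.

\begin{theorem}\label{thm:lipschitz}
Let $1<p_i\le2$ for all $i$ and $f\in L^\infty_{\rm loc}(\Omega)$. Then every locally bounded weak solution to \eqref{eq:main} is locally Lipschitz.
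\end{theorem}

\subsection{A De Giorgi-type lemma}

The estimates in the next lemma do not require an upper bound on the linearised coefficients.

\begin{lemma}\label{lem:degiorgi}
Let $\Lambda\ge1$ and let $u$ be a smooth solution to
\[
\sum_{i=1}^3\partial_i\big(\lambda_iu_i+\Gamma_i(u_i)\big)=g\qquad\text{in }B_1.
\]
Here $\Lambda^{-1}\le\lambda_i\le\Lambda$ are constants, $|g|\le\Lambda$, and $\Gamma_i$ are smooth functions with $\Gamma_i'(u_i)\ge0$ and $|\Gamma_i(u_i)|\le\Lambda$ in $B_1$.
\begin{enumerate}
\item[(a)] If $|u_i|\le1$ for all $i$, then $\int_{B_{1/2}}|D^2u|^2\,dx\le C(\Lambda)$.
\item[(b)] For every $\delta>0$ there is $\nu=\nu(\delta,\Lambda)>0$ such that for $w=\pm u_k$, $k\in\{1,2,3\}$, and every $h\in\R$,
\[
\int_{B_1}(w-h)_+^2\,dx\le\nu\quad\Longrightarrow\quad w\le h+\delta\ \text{ in }B_{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $u$ by $-u$ if necessary, we may take $w=u_k$. Set $w_h=(w-h)_+$ and let $\eta\in C_c^\infty(B_1)$. We differentiate the equation in $x_k$ and test it with $\eta^2w_h$. In the term which contains $\Gamma_i'(u_i)\partial_iw=\partial_k[\Gamma_i(u_i)]$ and a derivative of $\eta$, we integrate by parts in $x_k$. This gives
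\begin{align*}
\sum_i\int(\lambda_i+\Gamma_i'(u_i))\,\eta^2|\partial_iw_h|^2
&=-\sum_i\int\lambda_i w_h\,\partial_iw_h\,\partial_i(\eta^2)\\
&\quad+\sum_i\int\Gamma_i(u_i)\,\partial_k\big(w_h\partial_i(\eta^2)\big)+\int g\,\partial_k(\eta^2w_h).
\end{align*}
By the Young inequality,
\begin{equation}\label{eq:caccioppoli}
\int\eta^2|\nabla w_h|^2\le C(\Lambda)\int_{\{w>h\}}(1+w_h^2)\big(\eta^2+|\nabla\eta|^2+|D^2(\eta^2)|\big).
\end{equation}
The choice $h=-2$ proves (a). For (b), let
\[
h_l=h+\delta(1-2^{-l}),\qquad r_l=\tfrac12(1+2^{-l}),\qquad Y_l=\int_{B_{r_l}}w_{h_l}^2.
\]
The set $E_l=B_{r_l}\cap\{w>h_{l+1}\}$ has measure at most $4^{l+1}\delta^{-2}Y_l$. By \eqref{eq:caccioppoli} and the Sobolev inequality,
\[
Y_{l+1}\le C4^l|E_l|^{2/3}(Y_l+|E_l|)\le C(\delta,\Lambda)\,4^{3l}\,Y_l^{5/3}.
\]
Hence $Y_l\to0$ if $Y_0$ is small enough.
\end{proof}

\subsection{Linear equations in divergence form}

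In this subsection, $A$ is a bounded measurable field of diagonal matrices with $A\ge\frac13I$. Sub- and supersolutions are understood in the $W^{1,2}$ sense and refer to the operator $\dv(A\nabla\,\cdot\,)$. We first recall \cite[Theorems 8.16 and 8.18]{GT}.

\begin{theorem}\label{thm:linear}
\begin{enumerate}
\item[(a)] If $z\in W^{1,2}_0(B_R)$ solves $\dv(A\nabla z)=\dv X+h$, then
$\|z\|_\infty\le C(R)(\|X\|_\infty+\|h\|_\infty)$. The constant does not depend on the upper bound for $A$.
\item[(b)] If $A\le\Lambda I$ and $w\ge0$ is a supersolution in $B_4$, then $\|w\|_{L^1(B_1)}\le C(\Lambda)\inf_{B_1}w$.
\end{enumerate}
\end{theorem}

When one of the coefficients is not under control, we use the following substitute for part (b). Fix an index $i$ and $R>0$, denote by $x'$ the two coordinates other than $x_i$, and set $Z_\rho=\{|x_i|<R,\ |x'|<\rho\}$.

\begin{lemma}\label{lem:cylinder}
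Suppose that $A_{kk}\le\Lambda$ for $k\ne i$. Let $w\ge0$ be a bounded subsolution in $Z_\rho$ which vanishes near the two bases $\{x_i=\pm R\}$. Then
\[
\sup_{Z_{\rho/4}}w\le\vartheta\sup_{Z_\rho}w\qquad\text{with }\vartheta=\vartheta(R,\rho,\Lambda)<1.
\]
\end{lemma}

\begin{proof}
Take $\theta>\sup w$ and let $y=\log\frac{\theta}{\theta-w}\ge0$. Since $\nabla w=0$ near the bases, test functions only need to vanish near the lateral boundary. Testing with $\psi/(\theta-w)$, where $\psi\geq0$, we get
\[
\int A\nabla y\cdot\nabla\psi+\int\psi\,A\nabla y\cdot\nabla y\le0 .
\]
Let $\eta=\eta(x')$ be a cut-off function, so that $A\nabla\eta\cdot\nabla\eta\le\Lambda|\nabla\eta|^2$. The choices $\psi=\eta^2$ and $\psi=\eta^2(y-h)_+$, with $h\ge0$, give
\[
\int\eta^2|\nabla y|^2\le C\int|\nabla\eta|^2,\qquad
\int\eta^2|\nabla(y-h)_+|^2\le C\int(y-h)_+^2|\nabla\eta|^2 .
\]
The first estimate and the Poincar\'e inequality in the variable $x_i$ yield $\|y\|_{L^2(Z_{\rho/2})}\le C$. The functions $\eta(y-h)_+$ have compact support in $Z_\rho$, so the Sobolev inequality applies to them. Therefore the second estimate and the iteration from the proof of Lemma \ref{lem:degiorgi} give
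\[
\sup_{Z_{\rho/4}}y\le C\|y\|_{L^2(Z_{\rho/2})}\le C_1(R,\rho,\Lambda).
\]
Thus $w\le(1-e^{-C_1})\theta$ in $Z_{\rho/4}$, and we let $\theta\to\sup w$.
\end{proof}

\section{The set of limiting gradients}\label{sec:sigma}

\subsection{Normalised equations}

Given $\varepsilon_i>0$ and $c_i\in\R$, we set
\begin{equation}\label{eq:coefficients}
a_i(t)=\left(\frac{\varepsilon_i^2+(t-c_i)^2}{1+\varepsilon_i^2+c_i^2}\right)^{\frac{p_i-2}2},\qquad
F_i(t)=\int_{c_i}^t(t-s)\,a_i(s)\,ds .
\end{equation}
A \emph{normalised solution} with right-hand side $g$ is a smooth function $u$ which, for some choice of $\varepsilon_i$ and $c_i$, satisfies
\begin{equation}\label{eq:normalised}
\sum_{i=1}^3a_i(u_i)\,u_{ii}=g,\qquad |u_i|\le1\quad\text{for }i=1,2,3 .
\end{equation}
The function $\rho^{-1}u(x_0+\rho\,\cdot)$ is then a normalised solution with right-hand side $\rho\, g(x_0+\rho\,\cdot)$.

\begin{lemma}\label{lem:coefficients}
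We have $a_i\ge\frac13$ on $[-2,2]$ and $\int_{-1}^1a_i\,dt\le C(p_i)$. Moreover,
\begin{equation}\label{eq:keyinequality}
(F_i')^2\le p_i'\,F_i\,a_i\qquad\text{on }\R .
\end{equation}
\end{lemma}

\begin{proof}
We drop the index. The fraction in \eqref{eq:coefficients} is at most $1+t^2$, which gives the lower bound. If $\varepsilon^2+c^2\ge4$, the fraction is at least $\frac15$ on $[-1,1]$. Otherwise $a(t)\le\sqrt5\,|t-c|^{p-2}$. In both cases the integral is bounded.

By symmetry, it is enough to prove \eqref{eq:keyinequality} for $t>c$. There $-(2-p)a\le(t-c)a'\le0$. Hence $((t-c)a)'\ge(p-1)a$, so $F'\le(t-c)a/(p-1)$. It follows that
\[
\left(\frac{(F')^2}a\right)'=2F'-\frac{(F')^2a'}{a^2}\le\Big(2+\frac{2-p}{p-1}\Big)F'=p'F',
\]
and we integrate from $c$ to $t$.
\end{proof}

In particular, Lemma \ref{lem:degiorgi} applies to normalised solutions with $|g|\le1$, with $\lambda_i=\frac13$ and with $\Lambda$ depending only on the exponents. The main step towards Theorem \ref{thm:main} is the following estimate, which is uniform in $\varepsilon_i$ and $c_i$.

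\begin{theorem}\label{thm:oscillation}
Assume \eqref{eq:exponents}. There exist $r,\gamma\in(0,1)$, depending only on the exponents, such that every normalised solution in $B_1$ with $|g|\le\gamma$ satisfies
\[
|u_i(x)-u_i(0)|\le\tfrac14\qquad\text{for all }x\in B_r\text{ and }i=1,2,3.
\]
\end{theorem}

We argue by contradiction. Until the end of Section \ref{sec:barriers}, we suppose that Theorem \ref{thm:oscillation} is false.

\subsection{The blow-up}

For an integer $j\ge2$, let $K=(2j)^3$ and take a normalised solution which violates the conclusion for $\gamma=1/j$ and $r=j^{-2K}$. Partition $[-1,1]^3$ into $K$ cubes of side $1/j$. The number of cubes met by the image of $B_{j^{-2l}}$ under the gradient is nonincreasing in $l\in\{0,\dots,K\}$ and lies between $1$ and $K$. Hence it is the same for some consecutive values $l$ and $l+1$. We rescale by the factor $j^{-2l-1}$ and subtract a constant.

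This produces normalised solutions $u^j$ in $B_j$, with $u^j(0)=0$, coefficients $a_i^j$ and right-hand sides $|g_j|\le1/j$, such that the sets $\nabla u^j(B_j)$ and $\nabla u^j(B_{1/j})$ meet the same cubes. Along a subsequence, the closures of both sets converge in the Hausdorff distance to the same set $\Sigma\subset[-1,1]^3$. This set is \emph{compact and connected, and $\diam\Sigma\ge\frac14$}. In particular, it has no isolated points.

By Lemma \ref{lem:degiorgi}(a), we may assume that $u^j\to u$ locally uniformly and $\nabla u^j\to\nabla u$ in $L^2_{\rm loc}(\R^3)$ and a.e., where $u\in W^{2,2}_{\rm loc}(\R^3)$. Clearly $\nabla u\in\Sigma$ a.e.

Passing to a further subsequence, we may assume that each index $i$ is of one of the following two types.
\begin{itemize}
\item The index is \emph{singular}: $p_i<2$, $\varepsilon_i^j\to0$ and $c_i^j\to c_i\in\R$. Then $a_i^j$ converges to a positive multiple $a_i$ of $|t-c_i|^{p_i-2}$, in $L^1_{\rm loc}(\R)$ and locally uniformly away from $c_i$. Moreover, $a_i^j(t)\to\infty$ as $(j,t)\to(\infty,c_i)$, and $F_i^j$ converges in $C^1_{\rm loc}(\R)$ to a positive multiple of $|t-c_i|^{p_i}$. We call $\Pi_i=\{\xi\in\R^3:\xi_i=c_i\}$ a \emph{singular plane}.
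\item The functions $a_i^j$ converge locally uniformly on $\R$ to a positive function $a_i$. In this case we set $\Pi_i=\emptyset$.
\end{itemize}
In both cases $G_i(t)=\int_0^ta_i\,ds$ is continuous and strictly increasing, and
\begin{equation}\label{eq:limit}
\sum_{i=1}^3\partial_i\big(G_i(u_i)\big)=0\qquad\text{in }\mathcal D'(\R^3).
\end{equation}

For $x\in\R^3$, let $\Sigma(x)\subset\Sigma$ be the set of all cluster points of sequences $\nabla u^j(x_j)$ with $x_j\to x$. By construction, $\Sigma(0)=\Sigma$. We call a point $x$ \emph{regular} if
\[
\liminf_{\rho\to0}\ \min_{\zeta\in\R^3}\ \rho^{-3}\int_{B_\rho(x)}|\nabla u-\zeta|^2\,dy=0 .
\]

\begin{lemma}\label{lem:regular}
\begin{enumerate}
\item[(a)] $\mathcal H^1$-almost every point of $\R^3$ is regular.
\item[(b)] If $x$ is regular, then $\Sigma(x)$ consists of one point. In particular, the origin is not regular.
\item[(c)] If $u_1\le h$ a.e., then $\xi_1\le h$ for all $\xi\in\Sigma$.
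\item[(d)] The coordinate $\xi_1$ is not constant on $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|D^2u|^2\in L^1_{\rm loc}(\R^3)$, we have $\rho^{-1}\int_{B_\rho(x)}|D^2u|^2\to0$ for $\mathcal H^1$-a.e.\ $x$, see \cite[Section 2.4.3]{EG}. So (a) follows from the Poincar\'e inequality.

Let $x$ be regular and $\delta>0$. By the strong convergence of gradients, there are $\rho$ and $\zeta$ such that $\rho^{-3}\int_{B_\rho(x)}|\nabla u^j-\zeta|^2<\nu$ for large $j$, with $\nu$ given by Lemma \ref{lem:degiorgi}(b). Hence $|u^j_k-\zeta_k|\le\delta$ in $B_{\rho/2}(x)$ for all $k$. As $\delta$ is arbitrary, this proves (b). The same argument at the origin proves (c).

If $\xi_1$ is constant on $\Sigma$, then $u_1$ is constant, so $\nabla u$ does not depend on $x_1$. By (b), no point of the $x_1$-axis is then regular, which contradicts (a).
\end{proof}

\subsection{Barriers and contact points}

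For a smooth function $\Phi$ of the gradient variable $\xi$, we define
\[
\D_j\Phi=\left(\frac{\partial_i\Phi}{\sqrt{a_i^j(\xi_i)}}\right)_{i},\qquad
\D_j^2\Phi=\left(\frac{\partial_i\partial_k\Phi}{\sqrt{a_i^j(\xi_i)\,a_k^j(\xi_k)}}\right)_{i,k}.
\]

\begin{definition}\label{def:barrier}
Let $\OO\subset(-2,2)^3$ be open. A \emph{barrier} on $\OO$ is the limit $\Phi$ in $C^1(\overline\OO)$ of smooth functions $\Phi_j$ with the following property. There are $c,C,\mu>0$ such that for large $j$, at every point of $\OO$, we have $|\D_j^2\Phi_j|\le C$ and
\begin{equation}\label{eq:barrier}
\tr\big(\D_j^2\Phi_j\,S^2\big)+\mu\,|S\,\D_j\Phi_j|^2\ge c\,|S|^2
\end{equation}
for all symmetric matrices $S$ with $\tr S=0$.

We call $\zeta\in\Sigma$ a \emph{contact point} if there is a barrier on a neighbourhood of $\zeta$ whose restriction to $\Sigma$ has a local maximum at $\zeta$.
\end{definition}

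Since $a_i^j\ge\frac13$, the vectors $\D_j\Phi_j$ are uniformly bounded. For the same reason, if $\Phi$ is a barrier, so is $\Phi+\psi$ for every smooth $\psi$ with small enough $C^2$ norm (with $2\mu$ in place of $\mu$). We will use two criteria for \eqref{eq:barrier}. The first one is the mean convexity condition, and it is special to three dimensions.

\begin{lemma}\label{lem:criterion}
Suppose that $\Phi_j\to\Phi$ in $C^1(\overline\OO)$ and $|\D_j^2\Phi_j|\le C$. Write $M=\D_j^2\Phi_j$ and $\nu=\D_j\Phi_j$. Then $\Phi$ is a barrier if, for some $c>0$, one of the following holds on $\OO$ for all large $j$:
\begin{enumerate}
\item[(a)] $|\nu|\ge c$, and the trace of the quadratic form $M$ on the plane $\nu^\perp$ is at least $c$;
\item[(b)] $M\ge cP-\frac c6I$, where $P$ is an orthogonal projection of rank two which may depend on $j$ and $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
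(a) Let $S$ be symmetric and trace-free with $|S|=1$. If $S\nu=0$, the eigenvalues of $S$ on $\nu^\perp$ are $\pm1/\sqrt2$. So $S^2$ is one half of the projection onto $\nu^\perp$, and $\tr(MS^2)\ge c/2$. The triples $(M,\nu,S)$ under consideration lie in a compact set on which this implication holds. Therefore \eqref{eq:barrier} holds, with constant $c/4$, for $\mu$ large enough.

(b) Choose an orthonormal basis in which $P=\diag(1,1,0)$. Since $S_{33}^2\le2(S_{11}^2+S_{22}^2)$, we have $|S|^2\le3\tr(PS^2)$. Hence $\tr(MS^2)\ge\frac c6|S|^2$.
\end{proof}

\begin{proposition}\label{prop:contact}
\begin{enumerate}
\item[(a)] Every contact point lies on a singular plane.
\item[(b)] For each $i$, at most two contact points lie on $\Pi_i$ and on no other singular plane.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Step 1.} Let $\zeta$ be a contact point with barrier $\Phi$. We first construct subsolutions which detect it. Subtracting a small multiple of $|\xi-\zeta|^2$, we may assume that the local maximum is strict. Let $\OO$ be a ball centred at $\zeta$, so small that $\Phi<\Phi(\zeta)$ on $\Sigma\cap\overline\OO\setminus\{\zeta\}$, and that for large $j$ we have $a_k^j\le\Lambda$ on $\OO$ whenever $\zeta\notin\Pi_k$.

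Fix $h<\Phi(\zeta)$ larger than all values of $\Phi$ on $\Sigma\cap\partial\OO$. Take a smooth function $\chi$ which vanishes on $(-\infty,h]$ and satisfies $\chi'>0$ on $(h,\infty)$, $\chi''\ge2\mu\chi'$ and $\chi(\Phi(\zeta))=1$. Set
\[
w_j=\chi\big(\Phi_j(\nabla u^j)\big)\ \text{ on }\{\nabla u^j\in\OO\},\qquad w_j=0\ \text{ elsewhere}.
\]
For large $j$ this function is smooth in $B_j$. By the definition of $\Sigma$,
\begin{equation}\label{eq:sups}
\lim_{j\to\infty}\sup_{B_j}w_j=\lim_{j\to\infty}\sup_{B_{1/j}}w_j=1 .
\end{equation}

Let $A_j=\diag(a_i^j(u^j_i))$ and $S=A_j^{1/2}D^2u^j\,A_j^{1/2}$. Equation \eqref{eq:normalised} says that $\tr S=g_j$, and differentiating it gives $\dv(A_j\nabla u_k^j)=\partial_kg_j$. On $\{\nabla u^j\in\OO\}$, let $M=\D_j^2\Phi_j$, $\nu=\D_j\Phi_j$ and $X_j=g_j\chi'\,\nabla\Phi_j$, all evaluated at $\nabla u^j$, and extend $X_j$ by zero. By the chain rule,
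\[
\dv(A_j\nabla w_j)-\dv X_j=\chi'\big(\tr(MS^2)-g_j\tr(MS)\big)+\chi''\big(|S\nu|^2-g_j\,\nu\cdot S\nu\big).
\]
Applying \eqref{eq:barrier} to $S-\frac13g_jI$, we get $\tr(MS^2)+\mu|S\nu|^2\ge\frac c2|S|^2-Cg_j^2$. Since $\mu\chi'\le\frac12\chi''$, the Young inequality yields
\begin{equation}\label{eq:almostsub}
\dv(A_j\nabla w_j)\ge\dv X_j-Cg_j^2,\qquad\|X_j\|_\infty\to0 .
\end{equation}

For each $k$ with $\zeta\notin\Pi_k$, replace the $k$-th entry of $A_j$ by its minimum with $\Lambda$, and call the new matrix $\tilde A_j$. As $\nabla w_j=0$ outside $\{\nabla u^j\in\OO\}$, inequality \eqref{eq:almostsub} also holds for $\tilde A_j$. Fix $R>0$ and let $z_j\in W^{1,2}_0(B_{R+4})$ solve $\dv(\tilde A_j\nabla z_j)=\dv X_j-Cg_j^2$. By Theorem \ref{thm:linear}(a), $\|z_j\|_\infty\to0$. Hence
\[
\tilde w_j=\big(w_j-z_j-\|z_j\|_\infty\big)_+
\]
is a subsolution for $\tilde A_j$ in $B_{R+4}$, with $0\le\tilde w_j\le w_j$ and $\|w_j-\tilde w_j\|_\infty\to0$.

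\smallskip
{\bf Step 2.} Suppose that $\zeta$ lies on no singular plane. Then $\tilde A_j\le\Lambda I$. We apply Theorem \ref{thm:linear}(b) to $\sup\tilde w_j-\tilde w_j$, and by \eqref{eq:sups} we get $w_j\to1$ in $L^1(B_1)$. Since the maximum of $\Phi$ is strict, $\nabla u^j\to\zeta$ in measure on $B_1$. So $\nabla u=\zeta$ a.e.\ in $B_1$ and the origin is regular. This contradicts Lemma \ref{lem:regular}(b) and proves (a).

\smallskip
{\bf Step 3.} Suppose that $\zeta$ lies on $\Pi_i$ only. We claim that
\begin{equation}\label{eq:axis}
\zeta\in\Sigma(Re_i)\cup\Sigma(-Re_i)\qquad\text{for every }R>0 .
\end{equation}
If this fails for some $R$, there is $\rho\in(0,1)$ such that $|\nabla u^j-\zeta|\ge\rho$ on the balls $B_{2\rho}(\pm Re_i)$ for large $j$. We carry out Step 1 with $\OO$ of radius smaller than $\rho$. Then $\tilde w_j$ vanishes near the bases of the cylinder $Z_\rho$. Lemma \ref{lem:cylinder} gives $\sup_{Z_{\rho/4}}\tilde w_j\le\vartheta\sup_{Z_\rho}\tilde w_j$ with $\vartheta<1$ independent of $j$. This contradicts \eqref{eq:sups} and proves the claim.

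Now suppose that there are three such contact points. By \eqref{eq:axis}, for every $R>0$ one of the two sets $\Sigma(\pm Re_i)$ contains two of them. So at least one of the points $\pm Re_i$ is not regular, which contradicts Lemma \ref{lem:regular}(a).
\end{proof}

\section{Removing the contact points}\label{sec:barriers}

\subsection{Catenoid-type barriers}

The next lemma is an analogue of the fact that a minimal surface cannot have a conical tip. One should think of $v$ as the height above the tip and of $q$ as the squared distance from the axis of the cone.

\begin{lemma}\label{lem:catenoid}
Let $\OO\subset(-2,2)^3$ be open and let $v$ be an affine function with $v\ge0$ on $\Sigma\cap\OO$. Set $\Sigma_\delta=\{\xi\in\Sigma\cap\OO:\ v(\xi)\le\delta\}$, and assume that $\Sigma_{\delta_0}$ is compact for some $\delta_0>0$. Let $q_j\ge0$ be smooth functions with $q_j\to q$ in $C^1(\overline\OO)$, and write
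\[
H=\D_j^2q_j,\qquad\nn=\D_jq_j,\qquad\mm=\D_jv .
\]
Assume that there are $\beta\in(0,1]$ and $c_0>0$ such that for large $j$, at every point of $\OO$, some orthogonal projection $P$ of rank two satisfies:
\begin{enumerate}
\item[(i)] $0\le H\le P$ and $\tr H\ge1+\beta$;
\item[(ii)] $P\nn=\nn$ and $|\nn|^2\le2q_j$;
\item[(iii)] $|P\mm|\le\frac\beta{50}|\mm|$ and $|\mm|\ge c_0$.
\end{enumerate}
Assume also that $q=0$ at every contact point in $\Sigma_{\delta_0}$. Then there is $\delta_1>0$ such that $q=0$ on $\Sigma_{\delta_1}$, and every point of $\Sigma_{\delta_1}$ with $v>0$ is a contact point.
\end{lemma}

\begin{proof}
By (i), we have $H\ge\beta P$.

\smallskip
{\bf Step 1.} Let $\kappa=\frac12+\frac\beta4$ and $s=(1-\kappa)^{-1}>2$. For $\tau>0$, we show that $\Phi=\log q-s\log(v+\tau)$ is a barrier near every point of $\Sigma\cap\OO$ at which $q>0$. Let $\Phi_j=\log q_j-s\log(v+\tau)$. Near such a point, $\D_j^2\Phi_j$ is uniformly bounded, and
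\[
\nu=\D_j\Phi_j=\frac{\nn}{q_j}-\frac{s\,\mm}{v+\tau},\qquad
\D_j^2\Phi_j=\frac H{q_j}-\frac{\nn\otimes\nn}{q_j^2}+\frac{s\,\mm\otimes\mm}{(v+\tau)^2}.
\]
For $X\perp\nu$ we have $\mm\cdot X/(v+\tau)=\nn\cdot X/(sq_j)$. Therefore, on the plane $\nu^\perp$, the form $q_j\D_j^2\Phi_j$ coincides with
\[
Q=H-\kappa\,\frac{\nn\otimes\nn}{q_j}.
\]
By (i) and (ii), we have $Q=PQP$, the operator norm of $Q$ is at most $\frac32$, and $\tr Q\ge1+\beta-2\kappa=\frac\beta2$.

Let $\nu_0$ be obtained from $\nu$ by replacing $\mm$ with $\mm-P\mm$. Choose an orthonormal basis $X_1,X_2$ of the range of $P$ such that $\nn$ is a multiple of $X_1$. Then $P\nu_0$ is also a multiple of $X_1$, so for some $t\in[0,1]$
\[
\tr Q|_{\nu_0^\perp}=\tr Q-t\,Q(X_1,X_1)=(1-t)\tr Q+t\,H(X_2,X_2)\ge\frac\beta2 .
\]
By (iii), $|\nu_0|$ is bounded away from zero and $|\nu-\nu_0|\le\frac\beta{25}|\nu_0|$. Hence $|\nu|$ is bounded away from zero, and the unit vectors in the directions of $\nu$ and $\nu_0$ differ by at most $\frac{2\beta}{25}$. We conclude that
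\[
\tr Q|_{\nu^\perp}\ge\frac\beta2-2\cdot\frac32\cdot\frac{2\beta}{25}\ge\frac\beta4 ,
\]
and $\Phi$ is a barrier by Lemma \ref{lem:criterion}(a).

Consider the maximum of $q\,(v+\tau)^{-s}$ over $\Sigma_{\delta_0}$. If it were positive and attained at a point with $v<\delta_0$, this would be a contact point with $q>0$, which is excluded. Hence the maximum is at most $C_1=\delta_0^{-s}\max_{\overline\OO}q$. Letting $\tau\to0$, we obtain
\begin{equation}\label{eq:cusp}
q\le C_1v^s\qquad\text{on }\Sigma_{\delta_0}.
\end{equation}

\smallskip
{\bf Step 2.} The vectors $\mm$ are uniformly bounded, so we may fix $\lambda>0$ with $2\lambda|\mm|^2\le\beta/6$. For every $t$, the function $\Psi=q-\lambda(v-t)^2$ is a barrier on $\OO$ by Lemma \ref{lem:criterion}(b), because
\[
\D_j^2\big(q_j-\lambda(v-t)^2\big)=H-2\lambda\,\mm\otimes\mm\ge\beta P-\tfrac\beta6I .
\]
Since $s>2$, there is $\delta_1\in(0,\delta_0/2]$ such that $C_1(2t)^s<\lambda t^2$ for all $t\in(0,\delta_1]$. For such $t$, estimate \eqref{eq:cusp} shows that $\Psi<0$ on $\Sigma_{2t}\cap\{v=2t\}$. A positive maximum of $\Psi$ over $\Sigma_{2t}$ would thus be attained at a contact point with $q>0$. Hence $\Psi\le0$ on $\Sigma_{2t}$.

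At every point of $\Sigma_{2t}$ with $v=t$, this forces $q=0$ and $\Psi=0$, so the point is a contact point. At points with $v=0$, we have $q=0$ by \eqref{eq:cusp}.
\end{proof}

\subsection{Contact points on one singular plane}

\begin{proposition}\label{prop:oneplane}
Every contact point lies on at least two singular planes.
\end{proposition}

\begin{proof}
Suppose otherwise. By Proposition \ref{prop:contact}, there is a contact point $\zeta$ which lies on exactly one singular plane $\Pi_k$, and there are no other contact points near $\zeta$.

\smallskip
{\bf Step 1.} We show that $\Sigma$ has a conical tip at $\zeta$. Let $\Phi$ be a barrier with a strict maximum at $\zeta$ on the intersection of $\Sigma$ with a small closed ball. There is $\sigma>0$ such that for all $e\in\R^3$ with $|e|\le\sigma$, the function $\Phi(\xi)+e\cdot\xi$ is a barrier and its maximum on this intersection is attained inside the ball. The maximum point is a contact point, so it is $\zeta$. Optimising in $e$, we get $\Phi(\xi)+\sigma|\xi-\zeta|\le\Phi(\zeta)$ for $\xi\in\Sigma$ close to $\zeta$.

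Since $\Phi$ is of class $C^1$, there is an affine function $v$ such that
\begin{equation}\label{eq:tip}
v(\zeta)=0,\qquad v(\xi)\ge\tfrac\sigma4|\xi-\zeta|\quad\text{for }\xi\in\Sigma\text{ close to }\zeta .
\end{equation}
After a small perturbation, we may assume that $\nabla v$ is not parallel to $e_k$.

\smallskip
{\bf Step 2.} We apply Lemma \ref{lem:catenoid} on a small ball $\OO$ centred at $\zeta$. By \eqref{eq:tip}, the set $\Sigma_{\delta_0}$ is compact for small $\delta_0$. As $j\to\infty$ and $\xi\to\zeta$, we have $a_k^j\to\infty$, while the other two coefficients have positive limits. So $\D_jv$ converges to a vector $\mm_0\ne0$ orthogonal to $e_k$.

Let $b=2/p_k'\in(0,1)$. Choose an affine function $\ell$, independent of $\xi_k$ and vanishing at $\zeta$, such that the corresponding limit $\mathbf l_0$ of $\mathbf l=\D_j\ell$ is orthogonal to $\mm_0$ and satisfies $|\mathbf l_0|^2=1-\frac b4$. If $\OO$ is small and $j$ is large, then $1-\frac b2\le|\mathbf l|^2\le1$. Set
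\[
q_j(\xi)=\tfrac12\ell(\xi)^2+b\,F_k^j(\xi_k),
\]
and let $P$ be the projection onto the span of the orthogonal vectors $\mathbf l$ and $e_k$. Then
\[
H=\mathbf l\otimes\mathbf l+b\,e_k\otimes e_k,\qquad \nn=\ell\,\mathbf l+b\,(F_k^j)'(a_k^j)^{-1/2}e_k .
\]
Condition (i) holds with $\beta=\frac b2$. By \eqref{eq:keyinequality}, $|\nn|^2\le\ell^2+b^2p_k'F_k^j=2q_j$, which gives (ii). Condition (iii) holds for small $\OO$ and large $j$, because $\mm_0$ is orthogonal to $\mathbf l_0$ and $e_k$. Finally, $q(\zeta)=0$ and $\zeta$ is the only contact point in $\OO$.

By Lemma \ref{lem:catenoid} and \eqref{eq:tip}, all points of $\Sigma$ close to $\zeta$ are contact points. Hence $\zeta$ is an isolated point of $\Sigma$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:oscillation}}

By Lemma \ref{lem:regular}(d), the maximum and the minimum of $\xi_1$ over $\Sigma$ are different. The class of normalised solutions is invariant under the reflection $x_1\mapsto-x_1$. So we may assume that the plane $\{\xi_1=T\}$, where $T=\max_\Sigma\xi_1$, is different from $\Pi_1$. Then there is $\delta_0>0$ such that, for large $j$, the functions $a_1^j$ are uniformly bounded on
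\[
\OO=\{\xi\in(-2,2)^3:\ |\xi_1-T|<2\delta_0\},
\]
and $\OO\cap\Pi_1=\emptyset$. By Proposition \ref{prop:oneplane}, every contact point in $\OO$ lies on $\Pi_2\cap\Pi_3$.

\smallskip
{\bf Step 1.} The indices $2$ and $3$ are both singular. Otherwise, two of the three coefficients are uniformly bounded on $\OO$. By Lemma \ref{lem:criterion}(b), the function $\xi_1+\epsilon|\xi|^2$ is then a barrier on $\OO$ for every $\epsilon>0$. For small $\epsilon$, its maximum over $\Sigma$ is attained in $\OO$. This gives a contact point in $\OO$, although $\Pi_2\cap\Pi_3=\emptyset$.

\smallskip
{\bf Step 2.} We apply Lemma \ref{lem:catenoid} with
\[
v=T-\xi_1,\qquad q_j=b_2F_2^j(\xi_2)+b_3F_3^j(\xi_3),\qquad b_i=\frac2{p_i'}\le1,
\]
and $P=\diag(0,1,1)$. Here $H=\diag(0,b_2,b_3)$, so by \eqref{eq:exponents} condition (i) holds with
\[
\beta=b_2+b_3-1=3-2\Big(\frac1{p_2}+\frac1{p_3}\Big)>0 .
\]
Condition (ii) follows from \eqref{eq:keyinequality}, and (iii) holds because $\mm=-(a_1^j)^{-1/2}e_1$. The zero set of $q$ is the line $\Pi_2\cap\Pi_3$, which contains all contact points in $\OO$. Therefore there is $h<T$ such that
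\begin{equation}\label{eq:segment}
\Sigma\cap\{\xi_1>h\}\subset\Pi_2\cap\Pi_3 .
\end{equation}

\smallskip
{\bf Step 3.} By \eqref{eq:segment}, we have $u_2=c_2$ and $u_3=c_3$ a.e.\ on the set $\{u_1>h\}$. Since $u\in W^{2,2}_{\rm loc}$, it follows that $\partial_iu_1=\partial_1u_i=0$ a.e.\ on this set for $i=2,3$. Hence $(u_1-h)_+=\psi(x_1)$ for some $\psi\in W^{1,2}_{\rm loc}(\R)$. By Lemma \ref{lem:regular}(c), $\psi$ is not identically zero.

Let $J$ be a connected component of $\{\psi>0\}$. On the slab $J\times\R^2$ we have $\nabla u=(h+\psi(x_1),c_2,c_3)$, and \eqref{eq:limit} shows that $G_1(h+\psi)$ is constant on $J$. So $\psi$ is constant on $J$, and since it is continuous, $J=\R$. Thus $\nabla u$ is constant and the origin is regular. This contradicts Lemma \ref{lem:regular}(b) and completes the proof. \qed

\section{The elliptic problem}\label{sec:elliptic}

By Theorem \ref{thm:lipschitz} and scaling, Theorem \ref{thm:main} is a consequence of the following estimate.

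\begin{theorem}\label{thm:estimate}
Assume \eqref{eq:exponents}. Let $u$ be a weak solution to \eqref{eq:main} in $B_1$ with $\|\nabla u\|_\infty\le L$ and $\|f\|_\infty\le L$. Then
\[
|\nabla u(x)-\nabla u(y)|\le C|x-y|^\alpha\qquad\text{for all }x,y\in B_{1/4},
\]
where $\alpha\in(0,1)$ depends only on the exponents, and $C$ depends only on the exponents and $L$.
\end{theorem}

\begin{proof}
{\bf Step 1.} We first regularise the problem. Let $\varphi$ be a smooth, odd and nondecreasing function with $\varphi(t)=t$ on $[0,L+1]$ and $\varphi(t)=L+2$ for $t\ge L+3$. For $\varepsilon\in(0,1)$, set
\[
G_i^\varepsilon(t)=(p_i-1)\int_0^t\big(\varepsilon^2+\varphi(s)^2\big)^{\frac{p_i-2}2}\,ds ,
\]
and let $f^\varepsilon$ be a mollification of the zero extension of $f$. Let $u^\varepsilon\in u+W^{1,2}_0(B_1)$ be the solution to
\begin{equation}\label{eq:regularised}
-\sum_{i=1}^3\partial_i\big(G_i^\varepsilon(u_i^\varepsilon)\big)=f^\varepsilon\qquad\text{in }B_1.
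\end{equation}
This equation is smooth and uniformly elliptic, so $u^\varepsilon$ is smooth in $B_1$. It satisfies the assumptions of Lemma \ref{lem:degiorgi}, with $\lambda_i=\min(G_i^\varepsilon)'$ and with $\Lambda$ independent of $\varepsilon$.

We test \eqref{eq:main} and \eqref{eq:regularised} with $u^\varepsilon-u$ and subtract. Since $(G_i^\varepsilon)'\ge\Lambda^{-1}$ and $G_i^\varepsilon(t)\to|t|^{p_i-2}t$ uniformly on $[-L,L]$, we get $\nabla u^\varepsilon\to\nabla u$ in $L^2(B_1)$. By Lemma \ref{lem:degiorgi}(b) with $h=L$ and $\delta=1$, for small $\varepsilon$ we have $|u_i^\varepsilon|\le L+1$ in $B_{1/2}$. Therefore, in $B_{1/2}$,
\[
\sum_{i=1}^3(p_i-1)\big(\varepsilon^2+(u_i^\varepsilon)^2\big)^{\frac{p_i-2}2}u_{ii}^\varepsilon=-f^\varepsilon .
\]
It is enough to prove the estimate for $u^\varepsilon$, with constants independent of $\varepsilon$.

\smallskip
{\bf Step 2.} Fix $x^0\in B_{1/4}$ and let $\xi=\nabla u^\varepsilon(x^0)$. For $\lambda>0$, define $\omega_i=\omega_i(\lambda)>0$ by
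\[
(p_i-1)\,\omega_i^2\big(\omega_i^2+\varepsilon^2+\xi_i^2\big)^{\frac{p_i-2}2}=\lambda .
\]
The logarithm of the left-hand side, as a function of $\log\omega_i$, has derivative in $[1,2]$. Hence
\begin{equation}\label{eq:omega}
\tfrac14\omega_i(\lambda)\le\omega_i(\lambda/4)\le\tfrac12\omega_i(\lambda).
\end{equation}
Consider the ellipsoids $E(\lambda,\rho)=\{x:\sum_i\omega_i^2(x_i-x_i^0)^2<\rho^2\}$, and let $r$ and $\gamma$ be given by Theorem \ref{thm:oscillation}. We say that the pair $(\lambda,\rho)$ is \emph{good} if
\[
E(\lambda,\rho)\subset B_{1/2},\qquad \rho L\le\gamma\lambda,\qquad |u_i^\varepsilon-\xi_i|\le\omega_i(\lambda)\ \text{ on }E(\lambda,\rho)\text{ for all }i .
\]
For a good pair and $y\in B_1$, set $x_i=x_i^0+\rho y_i/\omega_i$ and $U(y)=\rho^{-1}(u^\varepsilon(x)-\xi\cdot x)$. Then $U_i=(u_i^\varepsilon-\xi_i)/\omega_i$, and $U$ is a normalised solution in $B_1$ with
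\[
\varepsilon_i=\varepsilon/\omega_i,\qquad c_i=-\xi_i/\omega_i,\qquad g=-\rho f^\varepsilon/\lambda .
\]
Since $\nabla U(0)=0$, Theorem \ref{thm:oscillation} gives $|u_i^\varepsilon-\xi_i|\le\frac14\omega_i(\lambda)$ on $E(\lambda,r\rho)$. By \eqref{eq:omega}, this ellipsoid contains $E(\lambda/4,r\rho/4)$, and the pair $(\lambda/4,r\rho/4)$ is good.

\smallskip
{\bf Step 3.} For $\lambda_0=4(L+1)^2$ we have $2(L+1)\le\omega_i(\lambda_0)\le C$. So $(\lambda_0,\rho_0)$ is good for some $\rho_0>0$ which depends only on $L$ and the exponents. Iterating Step 2 and using \eqref{eq:omega}, we obtain for every integer $l\geq0$
\[
|u_i^\varepsilon(x)-u_i^\varepsilon(x^0)|\le C\,2^{-l}\qquad\text{whenever }|x-x^0|<C^{-1}\rho_0\,(r/4)^l .
\]
This is the desired estimate with $\alpha=\log2/\log(4/r)$.
\end{proof}

Applying Theorem \ref{thm:estimate} to $R^{-1}u(R\,\cdot)$ and letting $R\to\infty$, we get a Liouville theorem.

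\begin{corollary}
Assume \eqref{eq:exponents}. Every globally Lipschitz weak solution to $\Delta_{(p_i)}u=0$ in $\R^3$ is affine.
\end{corollary}

Because we allow a right-hand side, the result also applies to the evolution equation $\partial_tu=\Delta_{(p_i)}u$.

\begin{corollary}
Let $p_1=p_2=p_3=p\in(\frac43,2)$, let $\Omega\subset\R^3$ be bounded and open, and let $u_0\in L^\infty(\Omega)$. Let $u$ be the gradient flow in $L^2(\Omega)$ of the functional $\frac1p\sum_i\int_\Omega|u_i|^p\,dx$ on $W_0^{1,p}(\Omega)\cap L^2(\Omega)$, with $u(0)=u_0$. Then $u(t)\in C^{1,\alpha}_{\rm loc}(\Omega)$ for every $t>0$.
\end{corollary}

\begin{proof}
For every $t>0$, the right derivative $\partial_t^+u(t)$ exists in $L^2(\Omega)$ and equals $\Delta_{(p_i)}u(t)$, see \cite[Th\'eor\`eme 3.2]{Bre}. By the comparison principle, the flow is a contraction in $L^\infty(\Omega)$, and $u(t)$ is bounded. We now use the homogeneity argument of B\'enilan and Crandall \cite{BC}. For $\lambda>0$ and $\mu=\lambda^{1/(p-2)}$, the function $\mu\,u(\lambda t)$ is the solution with initial datum $\mu u_0$. Hence $\|u(\lambda t)-u(t)\|_\infty\le2|\mu-1|\,\|u_0\|_\infty$. Letting $\lambda\to1^+$, we get $\partial_t^+u(t)\in L^\infty(\Omega)$, and Theorem \ref{thm:main} applies.
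\end{proof}

\begin{remark}
The inequality $1/p_2+1/p_3<3/2$ was used only in Step 2 of the proof of Theorem \ref{thm:oscillation}, to exclude a tip of $\Sigma$ on the intersection of two singular planes. When two exponents are below $\frac43$, the gradient image of a solution can have such a tip. To see this, take exponents $(p,p,2)$ with $1<p<\frac43$, let $\sigma=\frac p{2-p}\in(1,2)$, and write $x=(y,t)\in\R^2\times\R$. Using $(\sigma+1)(p-1)=\sigma-1$, one checks that
\[
u(y,t)=t-c\,\frac{|t|^\sigma\,t}{\|y\|_{p'}^\sigma},\qquad c^{2-p}=\frac{\sigma^{p-2}(2-\sigma)}{\sigma+1},
\]
solves $\Delta_{(p_i)}u=0$ in $\{y\ne0\}$. Its gradient image is the surface
\[
|\xi_1|^p+|\xi_2|^p=C(1-\xi_3)^2,\qquad\xi_3\le1 .
\]
In the notation of Lemma \ref{lem:catenoid}, this is a cone $q=Cv^2$, for which \eqref{eq:cusp} fails. The example is not a counterexample to regularity, as it is not a solution across $\{y=0\}$. It indicates that the range $1/p_2+1/p_3>3/2$ requires information beyond the local shape of the gradient image.
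\end{remark}

\end{document}
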